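\documentclass[aps,prx,superscriptaddress]{revtex4-2}
\usepackage{amsmath,amssymb,array}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\nadd}{n_{\mathrm{add}}}

\begin{document}

\title{Dark-state operation of gated InAs quantum dots in surface acoustic wave cavities\\ for optomechanics beyond the two-level noise limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gated InAs quantum dots (QDs) in surface acoustic wave (SAW) cavities convert microwave phonons into optical photons. So far the gate has been used to lower the noise by narrowing the optical line. Here, we prove that this approach has a limit. For a continuously pumped two-level QD, even a transform-limited one, the efficiency is at most $4C^2$ times the added noise, where $C$ is the single-phonon cooperativity. We then show how a gated QD can break the limit. One laser and a static magnetic field trap the neutral QD in a superposition of its ground state and its dark exciton. This state responds to strain but, with radiative damping alone, scatters no pump light. When dark-exciton decay and bulk-phonon emission are included, the calculated efficiency at equal added noise is 160 times the two-level limit. It is still more than 20 times the limit when nuclear noise and the spectral diffusion of an existing gated SAW device are added. All results are analytical and have not yet been tested experimentally.
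\end{abstract}

\maketitle

\section*{Introduction}

Optical links between superconducting processors need transducers that convert microwave photons to light \cite{Han2021}. Their usefulness is set jointly by the efficiency $\eta$ and the input-referred added noise $\nadd$, which must lie well below one photon \cite{Zeuthen2020}. The two usually compete, because a stronger pump raises both. In optomechanical crystals the cause is heating. A recent device of that type reached $\nadd=0.13$ at $\eta=0.15\%$ \cite{Arnold2026}.

Strain-coupled QDs \cite{WilsonRae2004,Metcalfe2010} need only nanowatts of pump power. Their single-phonon coupling $g_0/2\pi$ has reached 1.2 MHz in SAW microcavities \cite{DeCrescent2022} and 2.9 MHz in a phononic crystal \cite{Spinnler2024}. Wang \emph{et al.} \cite{Wang2024} showed that a QD can be gated inside a SAW cavity at little cost to either, obtaining a 644 MHz optical linewidth and an internal acoustic quality factor of 18,500. They identified the benefit for transduction as a lower rate of direct, phonon-free excitation by the red-detuned pump. Later work reduced this background with shaped pulses and time-resolved detection \cite{DeCrescent2024}. In all of these devices the QD acts as a two-level system, and the background is reduced but not removed.

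In this paper, we determine how far line narrowing can go, and then go past that point. We first prove a sharp inequality between the signal and the fluorescence noise of a two-level QD, valid at any power and detuning of a continuous pump. We then give an operating scheme for the same gated structure whose noise is exactly zero under the same assumptions. Its conversion rate can also exceed the largest rate available to a continuously pumped two-level QD. Finally, we calculate how much of the advantage survives the main imperfections of real QDs.

The scheme builds on established ideas. Cancelling carrier scattering with a dark state, while a dressed state is tuned to a motional sideband, is the principle of cooling by electromagnetically induced transparency \cite{Morigi2000}. Our resonance condition and line shape have the form found there. That principle has been proposed for resonators coupled to flux qubits \cite{Xia2009} and triple QDs \cite{Li2011}, and SAWs have been coupled to a diamond spin through a dark state \cite{Golter2016}. A static coupling replaces the second laser in the tunneling-induced transparency of QD molecules \cite{Borges2012}. Magnetic mixing of bright and dark excitons is well characterized \cite{Bayer2002}, and mechanical coupling to dark excitons has been studied for other purposes \cite{Ohta2018,Vargas2021}. Dark excitons can live for about 1 $\mu$s \cite{Schwartz2015}, including in a gated device \cite{McFarlane2009}. To our knowledge, the two-level inequality, the transducer based on a trapped superposition of ground state and dark exciton, and its noise analysis are new.

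\section*{Results}
\subsection*{Noise Challenges}

We set $\hbar=1$, work in the frame of the pump, and take all baths at zero temperature. The SAW mode has frequency $\omega_m$ and linewidth $\kappa$. It couples to the exciton number $N$ through $g_0N(\hat b+\hat b^\dagger)$. The bright exciton $\ket B$ decays to the ground state $\ket g$ at rate $\Gamma$, with lowering operator $\sigma=\ket g\bra B$. We work to leading order in $g_0$, as is appropriate for existing devices.

Two dimensionless numbers describe the QD. The \emph{conversion factor} $f$ is defined so that each cavity phonon yields coherent sideband photons at the rate $4g_0^2f/\Gamma$. The \emph{noise density} $S$ is the fluorescence at the sideband frequency with no phonons present, in photons per second per hertz. Since it lies at the signal frequency, no spectral filter can remove it. The internal efficiency and added noise are (Supplementary Information, Sec.~I)
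\begin{equation}
\eta=4Cf,\qquad \nadd=\frac{S}{\eta},\qquad C=\frac{4g_0^2}{\Gamma\kappa}.
\label{defs}
\end{equation}

Consider a two-level QD with radiative damping only. For a monochromatic pump of any power and detuning, and for any ratio $\omega_m/\Gamma$, we prove (Sec.~II)
\begin{equation}
S\ge 4f^2,\qquad\text{or equivalently}\qquad \eta\le 4C^2\,\nadd .
\label{limit}
\end{equation}
The constant 4 is sharp. The inequality continues to hold under slow spectral diffusion and blinking. To leading order in pump power, it also holds for any periodic pulse shape when the signal is selected by frequency (Sec.~III). The conversion factor is separately bounded:
\begin{equation}
f\le\frac{3+2\sqrt2}{32}<0.183 .
\label{ceiling}
\end{equation}
With well-resolved sidebands and the dressed splitting matched to $\omega_m$, as in Ref.~\cite{Spinnler2024}, the best value is $f\approx0.052$.

Equation~(\ref{limit}) reflects saturation. A two-level system turns pairs of pump photons into pairs of sideband photons \cite{Dalibard1983}, and one member of each pair falls on the line that carries the signal. We take $\Gamma/2\pi=200$ MHz \cite{DeCrescent2022}. The gated device of Ref.~\cite{Wang2024} ($g_0/2\pi=42$ kHz, $\kappa/2\pi\approx0.2$ MHz) is then limited to $\eta\lesssim1.3\times10^{-7}\,\nadd$. The microcavity of Ref.~\cite{DeCrescent2022} ($g_0/2\pi=1.2$ MHz, $\kappa/2\pi=1$ MHz, $C=0.0288$) is limited to $\eta\lesssim3.3\times10^{-3}\,\nadd$, even with a perfect gate. We measure any improvement by
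\begin{equation}
G=\frac{4f^2}{S}=\frac{\eta}{4C^2\,\nadd},
\end{equation}
the efficiency divided by the two-level limit at the same added noise. It is independent of $g_0$, $\kappa$ and all coupling losses.

\subsection*{Dark-State Operation of the Gated QD}

Strain couples to $N$, so a state can convert phonons only if it mixes different exciton numbers. In a two-level QD every such state radiates. The dark exciton $\ket D$ offers a way out. It differs from $\ket B$ only by a spin flip, so it has the same deformation potential but no optical dipole.

Let the gate hold the QD neutral. An in-plane magnetic field couples $\ket B$ to $\ket D$ with strength $J$, and a field along the growth axis sets their splitting $\Delta$. We tune the pump, of Rabi frequency $\Omega$, to the energy of the \emph{unmixed dark} exciton. Then
\begin{equation}
H=\Delta\ket B\bra B+\Big(\frac\Omega2\ket B\bra g+J\ket B\bra D+\text{h.c.}\Big),\qquad N=\ket B\bra B+\ket D\bra D .
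\label{ham}
\end{equation}
Define $W^2=J^2+\Omega^2/4$ and $p=\Omega^2/4W^2$. From any initial state, the QD is optically pumped into
\begin{equation}
\ket d=\sqrt{1-p}\,\ket g-\sqrt p\,\ket D ,
\end{equation}
in which the optical and magnetic amplitudes for reaching $\ket B$ cancel. Strain modulates the relative phase of the two components and undoes the cancellation. With radiative damping only, and without assuming a weak pump or resolved sidebands, we find (Sec.~IV)
\begin{equation}
S=0,\qquad f=\frac{p(1-p)^2\,W^2\Gamma^2}{4(\omega_m^2-\omega_m\Delta-W^2)^2+\omega_m^2\Gamma^2}.
\label{dark}
\end{equation}
The result $S=0$ remains exact when all four heavy-hole excitons and the biexciton are kept, provided the pump polarization is chosen as in Sec.~IV.

Write $F=W^2/\omega_m^2$. Conversion is resonant at $\Delta=(1-F)\omega_m$, where
\begin{equation}
f=F\,p(1-p)^2 .
\label{fres}
\end{equation}
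At $p=1/3$ this equals $4F/27$, which exceeds the ceiling~(\ref{ceiling}) for $F\ge1.24$. The reason is that the phonon is absorbed into a partly dark state whose linewidth is only $\Gamma/(1+F)$. Replacing $\omega_m$ by $-\omega_m$ in Eqn.~(\ref{dark}) describes photon--phonon pair creation for heralding. For $F>1$ that process needs $\Delta>0$, which is the natural order of the two excitons.

\subsection*{Calculated Performance of the Hybrid Device}

Three effects drive a real QD out of $\ket d$: 1) decay of the dark exciton at a rate $\Gamma_D$; 2) slow noise that detunes it from the pump by $\delta_D$; and 3) emission of bulk phonons, whose spectral density is $\alpha\omega^3$. We assume the noisiest decay route for $\ket D$, a spin flip into $\ket B$. To first order in these rates, and for well-separated dressed lines, we obtain (Sec.~V)
\begin{align}
f&=\bar\ell\,F p(1-p)^2,\qquad S\le\bar\ell\,\frac{4p}{\Gamma}\big[(1-p)\Gamma_D+Fr\big],\label{real}\\
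r&=p\,\Gamma_D+p(1-p)\left[\frac{\Gamma\langle\delta_D^2\rangle}{F\omega_m^2}+\frac{F^3}{1+F}\,2\pi\alpha\omega_m^3\right].\label{rate}
\end{align}
Here $r$ is the total escape rate from $\ket d$. The factor $\bar\ell\le1$, given in Eqn.~(\ref{voigt}), accounts for wandering of the resonance. Bulk phonons penalize large $F$, and we choose $F=2$.

Table~\ref{tab} evaluates these expressions for $\omega_m/2\pi=3.5$ GHz, $1/\Gamma_D=1$ $\mu$s \cite{McFarlane2009,Schwartz2015} and $\alpha=0.03$ ps$^2$ \cite{Nazir2016}. For nuclear noise we assume an rms electron spin splitting of 100 MHz along each axis, corresponding to $T_2^*\approx2$ ns. For charge noise we take a Gaussian of rms width 225 MHz. This alone broadens a 200 MHz line to the 644 MHz measured in Ref.~\cite{Wang2024}.

\begin{table}[h]
\caption{Calculated performance. The values of $\eta$ and $\nadd$ are internal and use $C=0.0288$; $f$ and $G$ do not depend on $C$. The two-level rows describe an ideal QD. All dark-state rows use $F=2$ and the upper bound on $S$ in Eqn.~(\ref{real}), and include dark-exciton decay and bulk phonons.}
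\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcccc}
Operation & Slow noise & $f$ & $\eta$ & $\nadd$ & $G$\\
\hline
Two-level, low noise & none & $\le0.0010$ & $\le0.012\%$ & 0.035 & $\le1$\\
Two-level, strongest conversion & none & 0.052 & 0.60\% & 10 & 0.19\\
Dark state, $p=0.1$ & none & 0.162 & 1.9\% & 0.035 & 160\\
Dark state, $p=0.1$ & nuclear & 0.090 & 1.0\% & 0.036 & 88\\
Dark state, $p=0.1$ & nuclear and charge & 0.031 & 0.35\% & 0.044 & 24\\
Dark state, $p=1/3$ & none & 0.296 & 3.4\% & 0.12 & 89\\
Dark state, $p=1/3$ & nuclear and charge & 0.091 & 1.1\% & 0.15 & 21\\
\end{tabular}
\end{ruledtabular}
\end{table}

A QD with the linewidth of Ref.~\cite{Wang2024} thus exceeds the limit for a perfect two-level QD more than twentyfold. In the last row it converts faster than an optimally driven two-level QD while adding about sixty times less noise.

The point $p=0.1$ requires $\Omega/2\pi=3.1$ GHz, $J/2\pi=4.7$ GHz and $\Delta/2\pi=-3.5$ GHz. The pump power is less than twice that of the optimally driven two-level QD. For two excitons related by an electron spin flip, $J=|g_e|\mu_B\mathcal B_x/2$ and $\Delta=E_{\rm ex}-|g_e|\mu_B\mathcal B_z$, where $E_{\rm ex}$ is the exchange splitting \cite{Bayer2002}. The illustrative values $E_{\rm ex}=150$ $\mu$eV and $|g_e|=0.7$ give $\mathcal B_x\approx1.0$ T and $\mathcal B_z\approx4.1$ T. Such field-induced bright--dark crossings have been observed \cite{Kurtze2012}. The gate Stark shift provides fine tuning of $\ket D$ to the pump.

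The doped layer of Ref.~\cite{Wang2024} tolerates this field. Its acoustic loss, estimated there at about 100 Hz, scales as $1/\sigma_{xx}$ in the high-conductivity regime. The reported conductivity ($10^5$ S/m) and doping ($2\times10^{18}$ cm$^{-3}$) imply a mobility $\mu\approx0.31$ m$^2$/Vs. In the Drude model $\sigma_{xx}$ falls by a factor $1+\mu^2\mathcal B_z^2\approx2.6$, so this loss remains far below $\kappa$.

\section*{Discussion}

We have shown that line narrowing cannot take a continuously pumped two-level QD past $\eta=4C^2\nadd$, and that dark-state operation of a gated QD can. The direct excitation that gating reduces is cancelled by interference. The remaining noise is governed by rates about a thousand times smaller than $\Gamma$. The advantage needs no increase in $g_0$ or in the acoustic quality factor, and it multiplies any gain made in either.

These are theoretical results, and their scope is limited in three ways. First, the parameters come from different samples. The most critical is the dark-exciton lifetime, which depends on gate bias through spin exchange with the back contact \cite{Smith2005}. We know of no measurement of it in a gated SAW device. A 100 ns lifetime would lower $G$ from 160 to about 27, and little advantage would remain at the 10 ns seen in some samples \cite{Kurtze2012}. We have also not modeled dynamic nuclear polarization or pump leakage. Second, Eqn.~(\ref{limit}) is not claimed for strong pulses, time-gated detection or narrow optical cavities. Third, Table~\ref{tab} assumes efficient microwave coupling and photon collection, which QD microcavity devices have yet to achieve. It therefore establishes an advance within QD optomechanics, and should not be compared directly with measured figures for complete transducers \cite{Arnold2026}.

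The mechanism can be tested without single-phonon sensitivity. The resonance fluorescence of a neutral QD in a tilted field should nearly vanish when the pump reaches the unmixed dark-exciton energy. A weak SAW drive should restore it with the strength given by Eqn.~(\ref{dark}).

\section*{Data availability}
No experiments or simulations were performed. All calculated values follow from the formulas and parameters given in the text.

\newpage
\section*{Supplementary Information}

\section{Efficiency and Added Noise}

A coherent phonon amplitude $\beta$ perturbs the QD by $N(\epsilon e^{-i\omega t}+\text{c.c.})$, with $\epsilon=g_0\beta$ and $\omega=\omega_m$. Let $\sigma_1e^{-i\omega t}$ be the part of $\langle\sigma\rangle$ linear in $\epsilon$. The radiated field is $\sqrt\Gamma\,\sigma$, so the coherent sideband flux is $\Gamma|\sigma_1|^2$. With $\delta\sigma=\sigma-\langle\sigma\rangle$, the definitions in the main text read
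\begin{equation}
f=\frac{\Gamma^2}{4}\left|\frac{\sigma_1}{\epsilon}\right|^2,\qquad
S=\Gamma\int_{-\infty}^{\infty}d\tau\,e^{-i\omega\tau}\langle\delta\sigma^\dagger(\tau)\,\delta\sigma(0)\rangle_{\epsilon=0}.
\end{equation}

Let $\eta_e$ be the fraction of $\kappa$ due to the microwave port, and $\eta_o$ the optical collection efficiency. A resonant microwave photon flux $I$ gives $|\beta|^2=4\eta_eI/\kappa$. The efficiency is therefore $4\eta_e\eta_oCf$, and the added noise is $S/(4\eta_eCf)$. Setting $\eta_e=\eta_o=1$ gives the internal values in Eqn.~(\ref{defs}). Optical damping of the SAW is a relative correction of order $Cf$. Thermal phonons, if present, add the same input-referred noise in every scheme.

\section{Limits for a Continuously Pumped Two-Level QD}

\emph{Signal and noise.} Take $H=\Delta N+\Omega(\sigma+\sigma^\dagger)/2$ with $\Omega\neq0$, in units where $\Gamma=2$. Define
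\[
h=1-i\Delta,\qquad v=\Omega^2/2,\qquad M=|h|^2+v,\qquad w=\omega^2,\qquad K^2=w+v+4 .
\]
With $z=2\langle N\rangle-1$, the Bloch equations are
\[
\langle\dot\sigma\rangle=-h^*\langle\sigma\rangle+i\Omega z/2,\qquad
\dot z=-2(z+1)+i\Omega\langle\sigma-\sigma^\dagger\rangle .
\]
Their steady state is $\sigma_0=-i\Omega h/2M$, $z_0=-|h|^2/M$. Put $a=h^*-i\omega$ and $a'=h-i\omega$. The $e^{-i\omega t}$ components $\sigma_1,\sigma_1',z_1$ of $\langle\sigma\rangle,\langle\sigma^\dagger\rangle,z$ obey
\[
a\sigma_1=\tfrac i2\Omega z_1-i\epsilon\sigma_0,\qquad
a'\sigma_1'=-\tfrac i2\Omega z_1+i\epsilon\sigma_0^*,\qquad
(2-i\omega)z_1=i\Omega(\sigma_1-\sigma_1').
\]
The solution is $\sigma_1=-\epsilon\,\Omega Q/(2MP)$, where
\[
Q=(2-i\omega)\,h\,a'+2v,\qquad P=(2-i\omega)\,a\,a'+2v(1-i\omega).
\]
This gives $f$. The noise is Mollow's incoherent spectrum \cite{Mollow1969}, which contains the same polynomial $P$:
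\begin{equation}
f=\frac{v|Q|^2}{2M^2|P|^2},\qquad S=\frac{4v^2K^2}{M|P|^2}.
\label{fS}
\end{equation}

\emph{Proof of Eqn.~(\ref{limit}).} By Eqn.~(\ref{fS}), $S\ge4f^2$ is equivalent to
\begin{equation}
|Q|^4\le4K^2M^3|P|^2 .
\label{target}
\end{equation}
Since $|2-i\omega|\le K$, $2\le K$ and $|h|\le\sqrt M$,
\[
|Q|\le K|h|\,(|h|+|\omega|)+Kv\le K\sqrt M\,(\sqrt M+|\omega|).
\]
Hence $|Q|^2\le2K^2M(M+w)$, and Eqn.~(\ref{target}) follows if
\begin{equation}
K^2(M+w)^2\le M|P|^2 .
\label{key}
\end{equation}
Expanding $P$ gives $P=2(M-2w)-i\omega(M+v+4-w)$. With $\lambda=w-M$, its modulus can be written
\[
|P|^2=4M^2+w\left[(\lambda+4-v)^2+16v\right].
\]
Using $(M+w)^2=\lambda^2+4Mw$, we obtain
\begin{align*}
M|P|^2-K^2(M+w)^2&=\lambda^2\left[(M-1)(w+4)-v\right]+Mwv\,(v+4-2\lambda)\\
&\ge w\left[(M-1)\lambda^2-2Mv\lambda+Mv(v+4)\right],
\end{align*}
where the inequality uses $M-1\ge v$. The last bracket is a quadratic in $\lambda$ with positive leading coefficient. Its discriminant is $4Mv(v+4-4M)$, which is negative because $M\ge1+v$. The bracket is therefore positive, which proves Eqns.~(\ref{key}) and (\ref{limit}).

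For $\Delta=\omega$ and $v\to0$, Eqn.~(\ref{fS}) gives $S/4f^2\to(4w+4)/(4w+1)$. This tends to 1 for resolved sidebands, so the constant is sharp.

If $\Delta$ or $\Omega$ fluctuates slowly, averaging gives $\langle S\rangle\ge4\langle f^2\rangle\ge4\langle f\rangle^2$. Blinking is included, since an inactive charge state has $S=f=0$.

\emph{Proof of Eqn.~(\ref{ceiling}).} Let $u=v/(2-i\omega)$ and $q=u/(a'+u)$. Using $h+h^*=2$ and $a+a'=2(1-i\omega)$,
\[
\frac QP=\frac{h+h^*q}{a+a'q},\qquad
\mathrm{Re}(a'q)=\frac{|u|^2\,\mathrm{Re}\,a'+|a'|^2\,\mathrm{Re}\,u}{|a'+u|^2}\ge|q|^2,
\]
because $\mathrm{Re}\,a'=1$ and $\mathrm{Re}\,u\ge0$. Since also $\mathrm{Re}\,a=1$,
\[
\left|\frac QP\right|\le|h|\,\frac{1+|q|}{1+|q|^2}\le|h|\,\frac{1+\sqrt2}{2}.
\]
Inserting this and $v|h|^2\le M^2/4$ into Eqn.~(\ref{fS}) gives Eqn.~(\ref{ceiling}).

\emph{Resolved sidebands.} On the dressed resonance, put $\Delta=x\omega$ and $\Omega^2=(1-x^2)\omega^2$. For $\omega\gg1$, Eqn.~(\ref{fS}) becomes
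\[
f=\frac{x^2(1-x^2)(1+x)^2}{(1+x^2)^2(3-x^2)^2},\qquad S=\frac{(1-x^2)^2}{(1+x^2)(3-x^2)} .
\]
Here $f$ peaks near $x=0.73$, with $f=0.052$ and $S=0.058$. This is the second row of Table~\ref{tab}.

\section{Extension to Weak Periodic Pumps}

We keep $\Gamma=2$ and use the frame of the QD. To lowest order in a periodic pump, the mean dipole $\zeta(t)=\sum_\mu\zeta_\mu e^{-i\mu t}$ obeys $\dot\zeta=-\zeta-i\Omega(t)/2$. The phonon adds the source $-i\epsilon e^{-i\omega t}\zeta$. The conversion factor at any detection frequency $\nu$ is therefore
\[
f=\frac{|\zeta_{\nu-\omega}|^2}{1+\nu^2}.
\]

After an emission at time $t$ the dipole restarts from zero, so at $t'>t$ it equals $\zeta(t')-\zeta(t)e^{-(t'-t)}$. Once the mean field is subtracted, the leading part of the output is thus a photon pair with amplitude
\[
\psi(t,t')=-2\,\zeta\big(\min(t,t')\big)^2e^{-|t-t'|}.
\]
Its spectral density is the time average of $|\int\psi(t,t')e^{i\nu t'}dt'|^2$. Writing $\zeta^2=\sum_\mu c_\mu e^{-i\mu t}$ and integrating over $t'>t$ and $t'<t$,
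\[
S=4\sum_\mu|c_\mu|^2\left|\frac1{1-i\nu}+\frac1{1+i(\nu-\mu)}\right|^2
=4\sum_\mu\frac{|c_\mu|^2\,(4+\mu^2)}{(1+\nu^2)\,[1+(\nu-\mu)^2]} .
\]
The identity $(1+\mu^2)(1+\nu^2)=(\nu-\mu)^2+(1+\mu\nu)^2$ implies $(4+\mu^2)(1+\nu^2)\ge1+(\nu-\mu)^2$. With an overbar for the time average, Parseval's theorem then gives
\[
S\ge\frac{4\,\overline{|\zeta|^4}}{(1+\nu^2)^2}\ge\frac{4\big(\overline{|\zeta|^2}\big)^2}{(1+\nu^2)^2}\ge4f^2
\]
at leading order in the pump.

\section{Response of the Dark State}

\emph{Steady state.} Assume $J\ne0$ and let $\ket c=\sqrt p\,\ket g+\sqrt{1-p}\,\ket D$, which is orthogonal to $\ket d$. Equation~(\ref{ham}) becomes
\[
H=\Delta\ket B\bra B+W\big(\ket B\bra c+\ket c\bra B\big).
\]
Thus $H\ket d=\sigma\ket d=0$, and $\rho_0=\ket d\bra d$ is stationary.

Between emissions the QD evolves under $H_{\rm eff}=H-i\Gamma\ket B\bra B/2$. An eigenvector of $H_{\rm eff}$ is undamped only if it has no $\ket B$ component. No such eigenvector lies in the span of $\ket c$ and $\ket B$, because $W\ne0$. Each emission resets the QD to $\ket g$, after which it never emits again with probability $|\langle d|g\rangle|^2=1-p>0$. Every initial state therefore relaxes to $\rho_0$. Since $\sigma\rho_0=0$, the quantum regression theorem gives $S=0$ at all frequencies.

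\emph{Conversion.} Strain acts through
\[
N\ket d=p\ket d-\sqrt{p(1-p)}\,\ket c .
\]
The first-order change of the state has the form $\ket{\chi(t)}\bra d+\text{h.c.}$, with $\ket\chi$ in the span of $\ket c$ and $\ket B$. The jump term $\Gamma\sigma\rho\sigma^\dagger$ vanishes on operators of this form, so $\ket\chi$ evolves under $H_{\rm eff}$ alone. Its $e^{-i\omega t}$ component satisfies
\[
\omega\chi_c-W\chi_B=-\epsilon\sqrt{p(1-p)},\qquad (\omega-\Delta+i\Gamma/2)\chi_B=W\chi_c .
\]
Hence
\[
\sigma_1=\langle d|g\rangle\,\chi_B=-\frac{\epsilon\,W\sqrt p\,(1-p)}{\omega(\omega-\Delta+i\Gamma/2)-W^2},
\]
which is Eqn.~(\ref{dark}).

The total scattering rate is $\Gamma|\chi_B|^2$, of which the fraction $1-p$ is the coherent signal counted in $f$. Setting $\omega=-\omega_m$ and $\epsilon=g_0$ gives the rate at which the pump creates cavity phonons. For $F=2$, $p=0.1$ and the parameters of Table~\ref{tab}, this adds only $Cf(-\omega_m)/(1-p)\approx10^{-6}$ phonons.

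\emph{Full fine structure.} Now keep both bright excitons, both dark excitons and the biexciton of the heavy-hole model, with arbitrary exchange and Zeeman terms \cite{Bayer2002}. Choose $\ket D$ to be an eigenvector of the $2\times2$ dark block, and tune the pump to its eigenvalue. In the pump frame, the static Hamiltonian then maps $\ket D$ to a vector in the bright doublet, which we call $J\ket B$. Pump polarizations span that doublet, so one of them couples $\ket g$ to exactly this $\ket B$. The pump cannot take $\ket D$ to the biexciton, because the missing electron--hole pair is itself dark. Consequently $H\ket d=0$ still holds, every radiative jump operator annihilates $\ket d$, and $S=0$ in this state.

The formula for $f$ needs the further assumption that the extra levels are far from resonance, so that they only renormalize $\Delta$. At the fields considered, the other two excitons typically lie tens of GHz away and the biexciton hundreds of GHz away.

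\section{Dark-Exciton Decay, Bulk Phonons and Slow Noise}

We use the secular dressed-state master equation \cite{Cohen1977}, to first order in the escape rates from $\ket d$. At $\Delta=(1-F)\omega_m$, the other two eigenstates of $H$ are
\[
\ket+=\frac{\sqrt F\ket c+\ket B}{\sqrt{1+F}},\qquad \ket-=\frac{\ket c-\sqrt F\ket B}{\sqrt{1+F}} .
\]
Their energies are $\omega_m$ and $-F\omega_m$, and their decay rates are $\gamma_+=\Gamma/(1+F)$ and $\gamma_-=F\gamma_+$. The signal lies on the line $\ket+\to\ket d$. For $F=2$ every other line is at least $\omega_m=17.5\,\Gamma$ away, which justifies the secular approximation. In Table~\ref{tab}, the expansion parameter $r/\gamma_+$ is below $10^{-2}$.

\emph{Noise from the escape rates.} Let $r_0$, $r_+$ and $r_-$ be the rates from $\ket d$ to $\ket g$, $\ket+$ and $\ket-$, and let $r$ be their sum. Let $\Phi$ be the total rate of arrival in $\ket g$. Each arrival populates $\ket d$, $\ket+$ and $\ket-$ with probabilities $1-p$, $pF/(1+F)$ and $p/(1+F)$. In the steady state,
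\[
\gamma_+\rho_{++}=r_++\frac{pF\,\Phi}{1+F},\qquad
\gamma_-\rho_{--}=r_-+\frac{p\,\Phi}{1+F},\qquad
\Phi=r_0+\gamma_+\rho_{++}+\gamma_-\rho_{--},
\]
so $\Phi=r/(1-p)$. The signal line is a Lorentzian of full width $\gamma_+$ carrying the flux $(1-p)\gamma_+\rho_{++}$. Its peak density is
\begin{equation}
S=4(1-p)\rho_{++}=\frac4\Gamma\big[(1+F)(1-p)\,r_++Fp\,r\big].
\label{Sgen}
\end{equation}

\emph{The escape rates.} There are three contributions.

1) Dark-exciton decay contributes $p\Gamma_D$ to $r$. If it leads to $\ket g$, directly or through the other bright exciton, it belongs to $r_0$. If it is a spin flip into $\ket B$, it gives $r_+=p\Gamma_D/(1+F)$, and the remainder belongs to $r_-$. The second case makes Eqn.~(\ref{Sgen}) larger, and we adopt it.

2) Slow noise adds the static term
\[
V=\delta_D\ket D\bra D+\delta_B\ket B\bra B+j\big(\ket B\bra D+\text{h.c.}\big).
\]
A change in the phase of $J$ can be absorbed into $\ket D$. Section IV holds for any $\Delta$ and $J$, so $\delta_B$ and $j$ leave an exact dark state. The $\ket c$ component of the eigenvalue equation shows that $\delta_D$ gives this state a bright amplitude $\delta_D\sqrt{p(1-p)}/W$ at first order. This adds $\Gamma\delta_D^2\,p(1-p)/(F\omega_m^2)$ to $r_0$.

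3) Bulk phonons also couple to $N$. At zero temperature they can take $\ket d$ only to the lower state $\ket-$. The golden rule, with $|\bra-N\ket d|^2=p(1-p)/(1+F)$, adds $2\pi\alpha(F\omega_m)^3p(1-p)/(1+F)$ to $r_-$.

\emph{Averaging over slow noise.} To first order, $V$ shifts the signal line by
\[
\xi=\bra+V\ket+-\bra dV\ket d=\left[\frac{F(1-p)}{1+F}-p\right]\delta_D+\frac{\delta_B}{1+F}+\frac{2\sqrt{F(1-p)}}{1+F}\,j .
\]
This multiplies both $f$ and $S$ by $\ell(\xi)=(1+4\xi^2/\gamma_+^2)^{-1}$. For zero-mean Gaussian noise, the average is
\begin{equation}
\bar\ell=\sqrt{\frac\pi2}\;y\,e^{y^2/2}\,\mathrm{erfc}\!\left(\frac y{\sqrt2}\right),\qquad y=\frac{\gamma_+}{2\xi_{\rm rms}} .
\label{voigt}
\end{equation}
The Gaussian variable $\delta_D$ is a multiple of $\xi$ plus an independent zero-mean part. Since $\ell$ decreases with $\xi^2$, it follows that $\langle\delta_D^2\ell\rangle\le\langle\delta_D^2\rangle\,\bar\ell$. Inserting the three contributions into Eqn.~(\ref{Sgen}) and averaging gives Eqns.~(\ref{real}) and (\ref{rate}).

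\emph{Values used in Table~\ref{tab}.} All rates and shifts below are divided by $2\pi$ and given in MHz. The fixed inputs are $\Gamma=200$, $\gamma_+=66.7$, $\Gamma_D=0.159$ and $2\pi\alpha\omega_m^3=0.319$. Charge noise contributes $\delta_D=\delta_B$ with rms value 225. Nuclear noise contributes $\delta_D=-\delta_B$ with rms value 50 and, independently, $j$ with rms value 50. The intermediate results are:
\begin{center}
\begin{tabular}{c@{\qquad}l@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
$p$ & Slow noise & $\xi_{\rm rms}$ & $\bar\ell$ & $r$ & Bound on $S/\bar\ell$\\
\hline
0.1 & none & 0 & 1 & 0.092 & $6.6\times10^{-4}$\\
0.1 & nuclear & 45 & 0.557 & 0.094 & $6.6\times10^{-4}$\\
0.1 & nuclear and charge & 193 & 0.190 & 0.132 & $8.1\times10^{-4}$\\
1/3 & none & 0 & 1 & 0.242 & $3.9\times10^{-3}$\\
1/3 & nuclear and charge & 108 & 0.308 & 0.338 & $5.2\times10^{-3}$\\
\hline\hline
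\end{tabular}
\end{center}

\end{document}
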